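\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{makecell}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\Ka}{{\rm K}_a}
\newcommand{\Kan}{{\rm K}_{a,n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hW}{\hat{\mathcal{W}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Unsourced Random Access in MIMO Quasi-Static Rayleigh Fading Channels: An Elementary Proof of the Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the scaling law of Gao, Wu, Caire, Yang, Poor, and Zhang for unsourced random access~(URA) over multiple-input multiple-output~(MIMO) quasi-static Rayleigh fading channels. The law concerns blocklength $n$, a codebook of polynomial size, power $P=\mathcal{O}(\ln n/n^2)$, and a random and unknown number of active users with mean $\mathcal{O}(n^2/\ln^2 n)$. It states that the least sufficient number $L$ of receive antennas satisfies $P^2L=\Theta(\ln n/n^2)$. The original proof estimates the number of active users and then analyzes a joint maximum likelihood decoder through a restricted isometry theorem. We use an explicit codebook instead, and compare the received energy along each codeword with the energy along one unused direction. Two scalar tail bounds show that this recovers every message. The converse is one application of the Cauchy--Schwarz inequality. The proof also removes the original assumption on the variance of the number of active users, and allows its mean to be $o(n^2/\ln n)$.
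\end{abstract}

\begin{IEEEkeywords}
Energy detection, explicit codebook, MIMO unsourced random access, random user activity, scaling law.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background and Related Works}

In massive machine-type communication, a base station~(BS) collects short packets from devices that wake up sporadically and transmit without a grant. Polyanskiy~\cite{Polyanskiy} modeled this as unsourced random access~(URA): the devices share one codebook, and the BS returns an unordered list of messages. Ngo et al.~\cite{Ngo} extended the model to a random and unknown number of active users, with separate constraints on misdetections and false alarms.

With many antennas, the BS can serve far more users than there are channel uses. Fengler et al.~\cite{Fengler} showed that $n$ channel uses suffice to identify $\mathcal{O}(n^2/\ln^2 n)$ active codewords among polynomially many. Their main tool is a restricted isometry property~(RIP) for centered Khatri--Rao products of random matrices. Gao et al.~\cite[Theorems~8 and~9]{Gao} then found the cost of this load in power $P$ and number $L$ of antennas. For $P=\mathcal{O}(\ln n/n^2)$, the minimum requirement is
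\begin{equation}\label{eq:law}
P^2L=\Theta\left(\frac{\ln n}{n^2}\right),
\end{equation}
whether the number of active users is fixed and known or random and unknown. This is the main asymptotic theorem of~\cite{Gao}, where its achievability and converse bounds meet, and it is the theorem that we prove. The finite-blocklength bounds of~\cite{Gao} are neither used nor reproved here.

The only earlier proof of~\eqref{eq:law} that we know is the original one~\cite[Appendices~H and~I]{Gao}. Its achievability part spends a fraction of the block on estimating the number of active users, limits the multiplicity of message collisions, and takes a union bound over all sets of missed and false messages for a maximum likelihood~(ML) decoder. Each term is controlled by a pairwise error estimate from~\cite{GaoTIT}, together with the RIP and a uniform singular value bound from~\cite{Fengler}. Its converse part evaluates a list decoding bound based on~\cite{GaoLetter} by means of estimates for chi-square quantiles and tails. Table~\ref{tab} compares the achievability arguments.

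\begin{table}[t]
\scriptsize
\centering
\caption{Achievability arguments for codebooks of polynomial size}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
result & codebook & decoder & number of active users & main tool\\ \hline
\cite{Fengler} & random & \makecell{constrained ML or\\ nonnegative least squares} & fixed, $\mathcal{O}(n^2/\ln^2 n)$ & RIP\\ \hline
\cite{Gao} & random & \makecell{load estimation,\\ then joint ML} & \makecell{random unknown, mean $\mathcal{O}(n^2/\ln^2 n)$,\\ with a variance condition} & RIP of \cite{Fengler}\\ \hline
this paper & explicit & \makecell{one comparison\\ per codeword} & random unknown, mean $o(n^2/\ln n)$ & \makecell{Hoeffding's\\ inequality}\\ \hline
\end{tabular}
\end{table}

Our ingredients come from earlier work. Thresholding correlation energies is an established method for joint sparse recovery~\cite{Gribonval,Koochakzadeh}. Ramesh et al.~\cite{Ramesh} proved it order-optimal with fewer measurements than active coordinates. They draw a new measurement matrix for every sample, whereas here all antennas see the same codebook. Bajwa et al.~\cite{Bajwa} analyzed thresholding for a fixed incoherent matrix by concentration over a random support, and our interference bound applies their idea to squared inner products.

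The supports of our codewords are graphs of polynomials, as in Kautz and Singleton~\cite{KS} and DeVore~\cite{DeVore}. Placing Fourier vectors on such supports to obtain orthonormal bases is the device of Wocjan and Beth~\cite{WB}; see also~\cite{KM}. We claim no novelty for this construction. Yu and Yu~\cite{YuYu} proposed other explicit unions of orthonormal bases for activity detection, with a coherence analysis covering $\mathcal{O}(n)$ active users as $L\to\infty$. Finally, our converse keeps the single-user reduction of~\cite{GaoLetter,Gao}, and combines it with the standard change of measure bound based on the R\'enyi divergence of order two~\cite{PV}.

\subsection{Main Contributions}

Our contribution is to show that these elementary ideas suffice for the whole of~\eqref{eq:law}.

\emph{Achievability:} When the codebook is a union of orthonormal bases, every codeword receives almost the same mean interference. That mean can be much larger than the useful signal, but it can be measured along an unused direction and subtracted. The number of active users therefore need not be estimated. Because the codebook is fixed and the messages are independent, the interference is a sum of independent bounded scalars, even if messages collide. No random matrix theory or union bound over message sets is needed.

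\emph{Converse:} A receiver can only guess the message of a user who is silent. The second moment of one likelihood ratio, which has a closed form, limits how much better it can do when that user transmits.

Section~\ref{sec:model} defines the model. Section~\ref{sec:data} states two non-asymptotic bounds and deduces the scaling law. Section~\ref{sec:joint} treats the joint error probability, and Section~\ref{sec:conclusion} concludes. The appendices contain the complete proofs.

\emph{Notation:} Vectors and matrices are boldface, $(\cdot)^H$ is the conjugate transpose, $[M]=\{1,\ldots,M\}$, and $1[\cdot]$ is an indicator. We write $\mathbb{F}_p$ for the integers modulo a prime $p$ and $\mathcal{CN}$ for the circularly symmetric complex Gaussian law. Asymptotic notation refers to $n\to\infty$.

\section{System Model}\label{sec:model}

We use the model of~\cite{Gao}. Out of $K$ potential users, a random number $\Ka\le K$ are active, and we label these $1,\ldots,\Ka$. The BS knows the distribution of $\Ka$ but not its value. Active user $i$ draws a message $W_i$ uniformly from $[M]$ and sends the codeword $\bx_{W_i}\in\mathbb{C}^n$. Antenna $l\in[L]$ receives
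\begin{equation}\label{eq:channel}
\mathbf{y}_l=\sum_{i=1}^{\Ka}h_{i,l}\,\bx_{W_i}+\mathbf{z}_l ,
\end{equation}
where $h_{i,l}\sim\mathcal{CN}(0,1)$ and $\mathbf{z}_l\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_n)$. Given $\Ka$, all messages, fading coefficients, and noise vectors are independent. Nobody observes the fading coefficients. Put $\mathbf{Y}=[\mathbf{y}_1,\ldots,\mathbf{y}_L]$, and let $\cW$ be the set of transmitted messages.

\begin{defi}
An $(n,M,\epsilon_{\rm MD},\epsilon_{\rm FA},P)$ URA code consists of codewords with $\|\bx_m\|_2^2\le nP$ for all $m\in[M]$, and a decoder mapping $\mathbf{Y}$ to a set $\hW\subset[M]$ with $|\hW|\le K$, such that
\begin{align}
P_{\rm MD}&=\EE\left[\frac{1}{\max\{\Ka,1\}}\sum_{i=1}^{\Ka}1[W_i\notin\hW]\right]\le\epsilon_{\rm MD},\\
P_{\rm FA}&=\EE\left[\frac{|\hW\setminus\cW|}{\max\{|\hW|,1\}}\right]\le\epsilon_{\rm FA}.
\end{align}
The codewords and the decoder may depend on a shared random variable $\mathsf{U}$ that is independent of the user activity, messages, fading, and noise.
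\end{defi}

Both fractions lie in $[0,1]$ and vanish when $\hW=\cW$. Hence
\begin{equation}\label{eq:joint}
\max\{P_{\rm MD},P_{\rm FA}\}\le\PP[\hW\ne\cW].
\end{equation}
A fixed and known number $K_a\ge1$ of active users, with lists of size at most $K_a$, is the special case $\Ka=K=K_a$.

\section{Data Detection}\label{sec:data}

From now on, $s=nP>0$ denotes the energy allowed per codeword.

\subsection{Non-Asymptotic Achievability Bound}

Choose a prime $p$ with $N=p^2\le n$ and an integer $d\ge1$ with $p^{d+2}>M$. Let $\zeta\in\mathbb{C}$ be a primitive $p$-th root of unity, and index the coordinates of $\mathbb{C}^N$ by $(\alpha,\beta)\in\mathbb{F}_p^2$. For each of the $p^d$ polynomials $f$ over $\mathbb{F}_p$ with degree at most $d$ and $f(0)=0$, and for all $a,b\in\mathbb{F}_p$, define the unit vector
\begin{equation}\label{eq:code}
[\bu_{f,a,b}]_{(\alpha,\beta)}=\frac{\zeta^{b\alpha}}{\sqrt p}\,1[\beta=f(\alpha)+a].
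\end{equation}
List these $p^{d+2}$ vectors as $\bu_1,\bu_2,\ldots$, keeping those with the same $f$ consecutive, and pad them with zeros to length $n$. The codewords are $\bx_m=\sqrt{s}\,\bu_m$ for $m\in[M]$. The vector $\bu_{M+1}$ is assigned to no message and serves as a reference. The decoder computes
\begin{equation}\label{eq:decoder}
T_m=\frac1L\sum_{l=1}^L|\bu_m^H\mathbf{y}_l|^2,\qquad
\hW=\left\{m\in[M]:\ T_m-T_{M+1}>\frac s2\right\},
\end{equation}
and returns the empty list instead if this set has more than $K$ elements.

\begin{Theorem}\label{thm:ach}
For every distribution of $\Ka$ and every $0<\kappa\le M/32$, this code satisfies
\begin{equation}\label{eq:ach}
\PP[\hW\ne\cW]\le\PP[\Ka>\kappa]+2(M+1)(q_1+q_2),
\end{equation}
where
\begin{equation}\label{eq:q}
q_1=\exp\left\{-\frac{N^2}{128\,d^4\kappa}\right\},\qquad
q_2=\exp\left\{-\frac{Ls^2}{256\,(1+s+s\kappa/N)^2}\right\}.
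\end{equation}
\end{Theorem}
\begin{IEEEproof}[Proof sketch]
With $k$ active users, $T_m$ is close to $1+sk/N$ if nobody sends $m$, and is larger by about $s$ or more otherwise. The term $q_1$ accounts for the randomness of the messages, and $q_2$ for that of the fading and noise. Appendix~\ref{app:ach} gives the full proof.
\end{IEEEproof}

The term $q_1$ explains why the load can be nearly quadratic in $n$. In units of $s$, the interference from $k$ users has mean about $k/N$ but fluctuates only by $\mathcal{O}(\sqrt{k}/N)$ for fixed $d$. The decoder cancels the mean, so only the fluctuation has to be small.

\subsection{Non-Asymptotic Converse Bound}

The next bound holds for all codes and does not use the false-alarm constraint.

\begin{Theorem}\label{thm:conv}
Suppose that $s<1$, $K\le M$, and $\PP[\Ka\ge1]>0$. For any URA code, the quantity $\epsilon=P_{\rm MD}/\PP[\Ka\ge1]$ satisfies
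\begin{align}
(1-\epsilon)^2&\le\frac KM\,(1-s^2)^{-L},\label{eq:conv}\\
\epsilon&\ge\left(1-\frac KM\right)^2e^{-Ls^2}.\label{eq:floor}
\end{align}
\end{Theorem}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

The scaling law needs only~\eqref{eq:conv}. We include~\eqref{eq:floor} to show how fast the error probability can vanish.

\subsection{Asymptotic Analysis}

We now let the parameters depend on $n$ and mark them with a subscript.

\begin{Theorem}\label{thm:main}
Assume that $P_n=\mathcal{O}(\ln n/n^2)$, that $K_n^{r_1}\le M_n=\Theta(n^{r_2})$ for constants $r_1>1$ and $r_2>2$, and that $0<\EE[\Kan]=o(n^2/\ln n)$. Then the minimum required power and number of antennas satisfy $P_n^2L_n=\Theta(\ln n/n^2)$, in the following precise sense.
\begin{enumerate}
\item Fix $A>0$ and a positive sequence $\kappa_n=o(n^2/\ln n)$. If
\begin{equation}\label{eq:suff}
P_n^2L_n\ge300\,(r_2+A)\,\frac{\ln n}{n^2},
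\end{equation}
then for all large $n$ there is a deterministic code with
\begin{equation}\label{eq:err}
\max\{P_{\rm MD},P_{\rm FA}\}\le\PP[\hW\ne\cW]\le n^{-A}+\PP[\Kan>\kappa_n].
\end{equation}
The sequence $\kappa_n$ can be chosen so that this bound tends to $0$.
\item Suppose that a sequence of codes satisfies
\begin{equation}\label{eq:nontrivial}
P_{\rm MD}\le(1-\eta_n)\,\PP[\Kan\ge1],
\end{equation}
where $\eta_n\in(0,1]$ is constant or, more generally, $\ln(1/\eta_n)=o(\ln n)$. Then
\begin{equation}\label{eq:nec}
P_n^2L_n\ge\left(r_2\Big(1-\frac1{r_1}\Big)-o(1)\right)\frac{\ln n}{n^2}.
\end{equation}
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}[Proof sketch]
Apply Theorem~\ref{thm:ach} with $N=\Theta(n)$ and constant $d$, and take logarithms in~\eqref{eq:conv}. Appendix~\ref{app:main} carries out both substitutions.
\end{IEEEproof}

Theorem~\ref{thm:main} contains both forms of the law in~\cite{Gao}, as follows.
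\begin{itemize}
\item \emph{Random and unknown load.} Theorem~9 of~\cite{Gao} makes the same assumptions on $P_n$, $K_n$, and $M_n$. It further requires $\EE[\Kan]=\mathcal{O}(n^2/\ln^2n)$, and ${\rm var}(\Kan)=o(n^4/\ln^4n)$ when $K_n=\omega(n^2/\ln^2n)$. Our condition on the mean is weaker, and we need none on the variance.

\item \emph{Fixed and known load.} Theorem~8 of~\cite{Gao} has $K_{a,n}=\mathcal{O}(n^2/\ln^2n)$ active users, lists of size at most $K_{a,n}$, and $M_n=\Theta(n^c)$ with $c>2$. Take $\Kan=K_n=\kappa_n=K_{a,n}$, $r_2=c$, and $r_1=c/2$. Then $K_n^{r_1}\le M_n$ for large $n$, and the last term of~\eqref{eq:err} is zero.

\item \emph{Constant error targets.} Part~1 meets all constant targets in $(0,1)$. If $\PP[\Kan\ge1]\to1$, then every constant target $\epsilon_{\rm MD}<1$ implies~\eqref{eq:nontrivial} for large $n$, and so does every vanishing target. For general distributions, a condition such as~\eqref{eq:nontrivial} is implicit in~\cite{Gao} and cannot be dropped: if $\epsilon_{\rm MD}\ge\PP[\Kan\ge1]$, the empty list meets both constraints without any transmission.

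\item \emph{Vanishing error targets.} The statements in~\cite{Gao} specify no rate. The error bound in their proof for random load contains the probability that $\Kan$ exceeds a level of order at most $n^2/\ln^2n$. With $\kappa_n=n^2/\ln^{3/2}n$, the last term of~\eqref{eq:err} is eventually no larger than that probability. The other term decays at any prescribed polynomial rate. By~\eqref{eq:floor}, $P_{\rm MD}/\PP[\Kan\ge1]$ cannot decay faster than polynomially while $P_n^2L_n=\mathcal{O}(\ln n/n^2)$.
\end{itemize}

\section{Extension to the Joint Error Probability}\label{sec:joint}

Requiring the decoder to recover the whole set of distinct messages does not change the order of the cost.

\begin{Corollary}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $\PP[\Kan\ge1]\to1$ and fix $\epsilon_J\in(0,1)$. The minimum power and number of antennas needed for $\PP[\hW\ne\cW]\le\epsilon_J$ satisfy $P_n^2L_n=\Theta(\ln n/n^2)$.
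\end{Corollary}
\begin{IEEEproof}
Sufficiency is~\eqref{eq:err}. For necessity, \eqref{eq:joint} gives $P_{\rm MD}\le\epsilon_J$, so~\eqref{eq:nontrivial} holds for large $n$ with $\eta_n=(1-\epsilon_J)/2$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have derived the scaling law of~\cite{Gao} from two scalar tail bounds and one second moment. In its regime, an explicit codebook and a separate energy test for each codeword are order-optimal, and the receiver needs neither the number of active users nor its distribution. We have not optimized the constants, so our non-asymptotic bounds are not intended as numerical benchmarks. The argument does not determine the best constant in~\eqref{eq:law}, or the cost of loads between $n^2/\ln n$ and $n^2$.

\appendices

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

We use two standard tail bounds. The first is Hoeffding's inequality~\cite{Hoeffding}: if $X$ is a sum of $k\ge1$ independent random variables with values in $[0,c]$, then
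\begin{equation}\label{eq:hoeffding}
\PP\big[|X-\EE[X]|\ge t\big]\le2e^{-2t^2/(kc^2)},\qquad t>0.
\end{equation}
Second, if $G$ is the average of $L$ independent unit-mean exponential random variables, then
\begin{equation}\label{eq:gamma}
\PP\big[|G-1|\ge\delta\big]\le2e^{-L\delta^2/4},\qquad0<\delta\le1.
\end{equation}
Indeed, such a variable $\xi$ has $\EE[e^{t\xi}]=1/(1-t)$ for $t<1$. Hence $\EE[e^{t(\xi-1)}]\le e^{t^2}$ for $|t|\le1/2$, and~\eqref{eq:gamma} is the Chernoff bound with $t=\pm\delta/2$.

\emph{Step 1: The codebook.} Fix $f$ in~\eqref{eq:code}. Vectors with different $a$ have disjoint supports, and those with the same $a$ form a Fourier basis on their common support. So the $N$ vectors with a given $f$ are an orthonormal basis of $\mathbb{C}^N$. If $f\ne f'$, then $f+a-f'-a'$ is a nonzero polynomial of degree at most $d$, and has at most $d$ roots. The supports of $\bu_{f,a,b}$ and $\bu_{f',a',b'}$ thus share at most $d$ points, each contributing a term of modulus $1/p$ to the inner product. Therefore
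\begin{equation}\label{eq:coherence}
|\bu_m^H\bu_j|^2\le d^2/N\qquad\text{for all }j\ne m.
\end{equation}
The list $\bu_1,\ldots,\bu_M$ consists of $\lfloor M/N\rfloor$ complete bases and possibly part of one more. By Parseval's identity, each complete basis contributes $1$ to $\sum_{j\in[M]}|\bu_m^H\bu_j|^2$, and the partial basis contributes at most $1$. This sum is thus within $1$ of $M/N$. Deleting the term $j=m$, if present, gives
\begin{equation}\label{eq:parseval}
\Bigg|\sum_{j\in[M]\setminus\{m\}}|\bu_m^H\bu_j|^2-\frac MN\Bigg|\le2\qquad\text{for all }m\in[M+1].
\end{equation}

\emph{Step 2: The interference.} For the rest of the proof, condition on $\Ka=k$ with $k\le\kappa$. For $m\in[M+1]$, let
\begin{equation}
I_m=\sum_{i=1}^k|\bu_m^H\bu_{W_i}|^2\,1[W_i\ne m].
\end{equation}
The summands are independent, and they lie in $[0,d^2/N]$ by~\eqref{eq:coherence}. By~\eqref{eq:parseval}, we have $|\EE[I_m]-k/N|\le2k/M\le1/16$. Applying~\eqref{eq:hoeffding} with $t=1/16$ gives
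\begin{equation}\label{eq:I}
\PP\big[|I_m-k/N|\ge1/8\big]\le2q_1.
\end{equation}
This also holds for $k=0$, since then $I_m=0$.

\emph{Step 3: The fading and noise.} Let $\nu_m$ be the number of users whose message is $m$, so that $\nu_{M+1}=0$. Given the messages, \eqref{eq:channel} shows that the scalars $\bu_m^H\mathbf{y}_l$, $l\in[L]$, are independent $\mathcal{CN}(0,\sigma_m^2)$ variables, where
\begin{equation}
\sigma_m^2=1+sI_m+s\nu_m.
\end{equation}
Hence $G_m=T_m/\sigma_m^2$ is an average of $L$ independent unit-mean exponential variables. Put $\mu=1+sk/N$ and $\delta=s/(8(\mu+s))$. Then~\eqref{eq:gamma} gives
\begin{equation}\label{eq:G}
\PP\big[|G_m-1|\ge\delta\big]\le2q_2.
\end{equation}

\emph{Step 4: The decision.} By the union bound, with probability at least $1-2(M+1)(q_1+q_2)$, neither of the events in~\eqref{eq:I} and~\eqref{eq:G} occurs for any $m\in[M+1]$. In that case $|\sigma_m^2-\mu-s\nu_m|<s/8$ for every $m$. Since $\delta(\mu+s)=s/8$, it follows that
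\begin{align}
\nu_m=0\quad&\Longrightarrow\quad|T_m-\mu|\le|\sigma_m^2-\mu|+\delta\sigma_m^2<\frac s4,\\
\nu_m\ge1\quad&\Longrightarrow\quad T_m>(1-\delta)\Big(\mu+\frac{7s}8\Big)>\mu+\frac{3s}4.
\end{align}
The first line applies to $m=M+1$. Consequently $T_m-T_{M+1}>s/2$ exactly when $m\in\cW$. As $|\cW|\le K$, the decoder returns $\cW$. Averaging over $k\le\kappa$ and adding $\PP[\Ka>\kappa]$ proves~\eqref{eq:ach}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

Let $\PP_1$ be the law of the system conditioned on $\Ka\ge1$, and let $\mathcal{D}=\{W_1\in\hW\}$. The active users are exchangeable, so $\PP_1[\mathcal{D}]=1-\epsilon$.

Write $\mathbf{Y}=\mathbf{S}+\mathbf{V}$, where $\mathbf{S}$ is the signal of user~1 plus the noise, and $\mathbf{V}$ is the signal of the other users. Put $\Xi=(\mathsf{U},W_1,\mathbf{V})$, $\bx=\bx_{W_1}$, and $v=\|\bx\|_2^2\le s$. Given $\Xi$, the columns of $\mathbf{S}$ are independent $\mathcal{CN}(\mathbf{0},\mathbf{I}_n+\bx\bx^H)$ vectors.

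Let $\QQ$ be the law obtained by silencing user~1: the law of $\Xi$ is unchanged, and given $\Xi$ the columns of $\mathbf{S}$ are independent $\mathcal{CN}(\mathbf{0},\mathbf{I}_n)$ vectors. Under $\QQ$, the uniform message $W_1$ is independent of $(\mathsf{U},\mathbf{Y})$, and hence of $\hW$. Therefore $\QQ[\mathcal{D}]\le K/M$.

The matrix $\mathbf{I}_n+\bx\bx^H$ has determinant $1+v$ and inverse $\mathbf{I}_n-\bx\bx^H/(1+v)$, so
\begin{equation}
\Lambda=\frac{d\PP_1}{d\QQ}=(1+v)^{-L}\exp\left\{\frac{\|\mathbf{S}^H\bx\|_2^2}{1+v}\right\}.
\end{equation}
Under $\QQ$ and given $\Xi$, the quantity $\|\mathbf{S}^H\bx\|_2^2$ is distributed as $v$ times a sum of $L$ independent unit-mean exponential variables. Since $v\le s<1$,
\begin{equation}
\EE_\QQ[\Lambda^2\mid\Xi]=(1+v)^{-2L}\Big(1-\frac{2v}{1+v}\Big)^{-L}=(1-v^2)^{-L}\le(1-s^2)^{-L}.
\end{equation}
The Cauchy--Schwarz inequality now gives~\eqref{eq:conv}:
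\begin{equation}
(1-\epsilon)^2=\big(\EE_\QQ[\Lambda\,1[\mathcal{D}]]\big)^2\le\QQ[\mathcal{D}]\,\EE_\QQ[\Lambda^2]\le\frac KM(1-s^2)^{-L}.
\end{equation}

For~\eqref{eq:floor}, the same computation gives $\EE_\QQ[\Lambda^{-1}\mid\Xi]=\big(1+\frac{v^2}{1+2v}\big)^L\le e^{Ls^2}$. Applying Cauchy--Schwarz to $\Lambda^{1/2}1[\mathcal{D}^c]$ and $\Lambda^{-1/2}$, we obtain $(1-K/M)^2\le\QQ[\mathcal{D}^c]^2\le\epsilon\,e^{Ls^2}$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

In both parts, $s=nP_n\to0$.

\subsection{Achievability bound}

Bertrand's postulate says that $(x,2x]$ contains a prime for every real $x\ge1$. So for $n\ge4$ we may choose $p$ with $n/4\le N=p^2\le n$. Take $d=\lceil2r_2\rceil$. For large $n$ we have $p^{d+2}\ge(n/4)^{r_2+1}>M_n$ and $\kappa_n\le M_n/32$, so Theorem~\ref{thm:ach} applies with $\kappa=\kappa_n$.

Since $N^2/\kappa_n=\omega(\ln n)$, the term $q_1$ decays faster than every power of $n$. Since $s\to0$ and $s\kappa_n/N\le4P_n\kappa_n\to0$, condition~\eqref{eq:suff} gives
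\begin{equation}
q_2\le\exp\left\{-\frac{300\,(r_2+A)\ln n}{256+o(1)}\right\}=o(n^{-r_2-A}).
\end{equation}
Thus $2(M_n+1)(q_1+q_2)=o(n^{-A})$, and~\eqref{eq:err} follows from~\eqref{eq:joint} and~\eqref{eq:ach}.

Finally, the sequence $\kappa_n=(\EE[\Kan]\,n^2/\ln n)^{1/2}$ is $o(n^2/\ln n)$. For this choice, Markov's inequality gives $\PP[\Kan>\kappa_n]\le(\EE[\Kan]\ln n/n^2)^{1/2}\to0$.

\subsection{Converse bound}

Condition~\eqref{eq:nontrivial} says that $1-\epsilon\ge\eta_n$ in Theorem~\ref{thm:conv}. Taking logarithms in~\eqref{eq:conv} and using $K_n\le M_n^{1/r_1}$, we get
\begin{equation}
-L_n\ln(1-s^2)\ge\ln\frac{M_n}{K_n}-2\ln\frac1{\eta_n}\ge\left(r_2\Big(1-\frac1{r_1}\Big)-o(1)\right)\ln n.
\end{equation}
Because $s\to0$, the left side equals $(1+o(1))\,n^2P_n^2L_n$. This proves~\eqref{eq:nec}.\hfill\IEEEQED

\end{document}
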